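# A sharp quantitative form of Pavlov's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many eigenvalues $-\Delta+V$ can have in $\mathbb R^d$ when $V$ is complex and $|V(x)|\le\lambda e^{-|x|^\alpha}$. For Pavlov's critical exponent $\alpha=1/2$ we bound the total number in every dimension, and show that for $d=1,2,3$ the maximal number is $\exp(\lambda^{(d+1)/4+o(1)})$. For all $d$ and all $1/2\le\alpha<1$ we find the sharp exponent for the number of eigenvalues with $1\le|E|\le\lambda$.

## 1. Introduction

Let $d\ge1$, $\frac12\le\alpha<1$ and $\lambda\ge2$. Consider $-\Delta+V$ in $L^2(\mathbb R^d)$ with a complex potential satisfying
$$|V(x)|\le\lambda e^{-|x|^\alpha}.\tag{1}$$
By scaling, this covers every bound $C_1e^{-c_1|x|^\alpha}$. We count eigenvalues $E\in\mathbb C\setminus[0,\infty)$ with algebraic multiplicity. Let $N(\lambda)$ be the supremum of their number over all $V$ satisfying (1). Let $N^\circ(\lambda)$ be the same supremum when only $1\le|E|\le\lambda$ is counted. For real potentials both would have the Weyl order $\lambda^{d/2}$. Put
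$$\Psi(s)=e^{\sqrt s}\quad\text{if }\alpha=\tfrac12,\qquad \Psi(s)=s^\gamma,\quad\gamma=\frac{\alpha}{2\alpha-1},\quad\text{if }\alpha>\tfrac12 .$$

**Previous results.** Pavlov [P1] proved, on the half-line and in $\mathbb R^3$, that (1) with $\alpha=\frac12$ allows only finitely many eigenvalues. He also showed on the half-line that $\frac12$ cannot be lowered [P2]. His proof uses quasianalyticity and gives no bound.

For exponentially decaying potentials in odd dimensions, Frank, Laptev and Safronov [FLS] proved the bound $C\varepsilon^{-2}(\int e^{\varepsilon|x|}|V|^{(d+1)/2})^2$; see also [C2]. They left a quantitative version of Pavlov's theorem as an open question.

Borichev, Frank and Volberg [BFV] estimated the number of zeros of analytic Gevrey functions. They deduced the bound $\Psi(C\lambda)$ for Jacobi matrices with perturbation at most $\lambda e^{-n^\alpha}$. Sodin [So] estimated the number of zeros in general analytic quasianalytic classes.

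I know of no earlier bound on $N(\lambda)$ for $\alpha<1$. The sharpness result of [BFV] concerns functions rather than operators, and the step potentials of [BS, C1] have only polynomially many eigenvalues.

**New results.**

**Theorem 1.** For all $d\ge1$, $\frac12\le\alpha<1$ and $\varepsilon>0$, and all large $\lambda$,
$$\Psi\big(\lambda^{\frac{d+1}2-\varepsilon}\big)\le N^\circ(\lambda)\le\Psi\big(C\lambda^{\frac{d+1}2}\big),\qquad C=C(d,\alpha).$$

**Theorem 2.** If $\alpha=\frac12$, then in every dimension
$$N(\lambda)\le\exp\big(C\lambda^{\frac{d+1}4}+C\lambda^{\frac{d-1}2}\big).$$
If $\alpha>\frac12$, then $N(\lambda)\le C\lambda^\gamma$ for $d=1$, and $N(\lambda)\le C\lambda^{1+\gamma(d-1)}$ for odd $d\ge3$.

Theorem 2 answers the question of [FLS] and includes Pavlov's finiteness theorem in even dimensions. Together the theorems give
$$N(\lambda)=\exp\big(\lambda^{\frac{d+1}4+o(1)}\big)\quad(\alpha=\tfrac12,\ d\le3),\qquad N(\lambda)=\lambda^{\gamma+o(1)}\quad(\alpha>\tfrac12,\ d=1).$$
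In the other cases I do not determine the sharp contribution of energies outside $1\le|E|\le\lambda$.

The main step is the lower bound for $d\ge2$. Measure lengths in wavelengths and put $L\approx\sqrt\lambda$. A scatterer at the origin reduces the eigenvalue problem to a scalar equation. Weak distant scatterers add to this equation an essentially arbitrary small function from a quasianalytic class. About $L^d$ tiny, almost invisible resonators add poles with adjustable residues. An interpolation theorem shows that these controls suffice to prescribe $\Psi(L^{d+1-\varepsilon})$ zeros. Brouwer's theorem then absorbs the multiple scattering.

Throughout, $c$ and $C$ are positive constants that may change from line to line.

## 2. Upper bounds

### 2.1. A determinant

Write $E=k^2$ with $\operatorname{Im}k>0$, and continue $R_0(k)=(-\Delta-k^2)^{-1}$ across the real axis. For even $d$, all regions are slit along the negative imaginary axis. Let $\mathbb B_t$ be the ball of radius $t\ge1$. We use two standard facts, valid for $\operatorname{Im}k\ge-\frac12$. They follow by scaling from the cutoff resolvent estimate ([DZ, Theorem 3.1], [Bu, §2]) and from the series for Hankel functions.

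**(R1)** For $|k|\ge1$ and $j=0,1,2$, the norm of $R_0(k):L^2(\mathbb B_t)\to H^j(\mathbb B_t)$ is at most $Ct^C|k|^{j-1}e^{Ct(\operatorname{Im}k)_-}$.

**(R2)** For $|k|\le1$ we have $R_0(k)=E_1(k)+k^2\log k\,E_2(k)+g(k)$, where the $E_i$ are entire and $E_2=0$ for odd $d$. Here $g(k)$ is the constant kernel $i/(2k)$ if $d=1$, $-(2\pi)^{-1}\log k$ if $d=2$, and $0$ otherwise. As maps $L^2(\mathbb B_t)\to H^2(\mathbb B_t)$,
$$\|E_i\|\le Ct^Ce^{Ct|k|},\qquad \|R_0-g\|\le Ct^Ce^{Ct(\operatorname{Im}k)_-}.$$

In the rest of this section $t$ runs over $1,2,4,\dots$. Put $B(k)=1+\lambda(\lambda+|k|^2)^{d/2-1}$.

**Lemma 3.** There is a function $D=\sum_tD_t$ on $\operatorname{Im}k\ge0$ with the following properties.

(a) $D_t$ is holomorphic in $\operatorname{Im}k>-ct^{\alpha-1}$, and there $|D_t|\le e^{CB(k)-ct^\alpha}$.

(b) Every eigenvalue $k^2$ gives a zero of $D$ of at least the same multiplicity, and satisfies $|k|\le C\lambda$. If $|k|\operatorname{Im}k\ge2\lambda$, then $|D(k)|\ge e^{-CB(k)}$.

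(c) For even $d$ and $|k|<ct^{\alpha-1}$, we have $D_t(k)=\Phi_t(k,k^2\log k)$. Here $\Phi_t(k,w)$ is holomorphic for these $k$ and $|w|<1$, and obeys the bound in (a).

*Proof.* Let $K=Ve^{|x|^\alpha/2}R_0(k)e^{-|x|^\alpha/2}$. Let $K_t$ be its compression to $L^2(\mathbb B_t)$, with $K_{1/2}=0$.

Suppose first that $|k|\ge1$. Take a cutoff $\chi$ equal to $1$ on $\mathbb B_t$ and supported in $\mathbb B_{2t}$, and put $k'=k+2i$. By (R1), $(-\Delta-k'^2)\chi R_0(k)$ has norm at most $Ct^Ce^{Ct(\operatorname{Im}k)_-}$ on $L^2(\mathbb B_t)$. Thus $\chi R_0(k)$ is this operator followed by the resolvent at $k'^2$ of the Laplacian on a torus of side $8t$.

The shell $||\xi|^2-k'^2|\le\sigma$ is empty for $\sigma<|k'|$. Counting lattice points in it shows that the torus resolvent has at most $Ct^d\sigma(\sigma+|k'|^2)^{d/2-1}$ singular values above $1/\sigma$. The operator $K_t-K_{t/2}$ is a sum of two terms, each carrying a weight at most $C\lambda e^{-(t/2)^\alpha/2}$. Hence, in the region in (a),
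$$\#\{j:s_j(K_t-K_{t/2})>s\}\le Ce^{-ct^\alpha}B(k)\,(s^{-1/2}+s^{-d}).$$
By Ky Fan's inequality, the same bound without the exponential factor holds for $K_{t/2}+\zeta(K_t-K_{t/2})$ when $|\zeta|\le e^{c't^\alpha}$.

Put $m=d+1$ and $\mathcal D(K)=\det(1-(-K)^m)$. Weyl's inequality gives $\log|\mathcal D|\le\sum\log(1+s_j^m)\le CB(k)$ for all these operators. The Schwarz lemma in $\zeta$ now gives
$$|\mathcal D(K_t)-\mathcal D(K_{t/2})|\le e^{CB(k)-c't^\alpha}.$$

For $|k|\le1$ the same argument works by (R2), if $g$ is treated as an independent parameter with $|g|\le1$. For (c), also treat $w=k^2\log k$ as independent. Since $g$ multiplies a rank one operator, $\mathcal D(K_t)$ is a polynomial of degree at most $m$ in $g$. Therefore
$$D=\Big(\frac k{k+i}\Big)^{2m}\mathcal D(K),$$
written as a telescoping sum, satisfies (a) and (c). When $d=2$, substitute $g=-w/(2\pi k^2)$ in (c).

The multiplicity statement follows from $\mathcal D(K)=\prod_{\zeta^m=1}\det_m(1+\zeta K)$ and the Birman–Schwinger principle [FLS, Lemma 3.2]. By (R1), $\|K\|\le C\lambda/|k|$ for $|k|\ge1$, so eigenvalues have $|k|\le C\lambda$. Finally, $\|K\|\le\lambda/(|k|\operatorname{Im}k)$, and $\|K\|\le\frac12$ implies $\log|\mathcal D(K)|\ge-2\sum s_j^m\ge-CB(k)$. ∎

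### 2.2. Zeros in one window

Fix a real $x_0$ with $|x_0|\le C\lambda$, and put
$$X=\sqrt\lambda+|x_0|,\qquad H=C_0\lambda/X,\qquad A=\lambda^2X^{d-3}\ge c .$$
Take $C_0$ so large that $H\ge10$ and $H|x_0+iH|\ge2\lambda$. On $|k-x_0|\le10H$ we have $B(k)\le C\lambda X^{d-2}$. Multiply $D,D_t,\Phi_t$ by $\exp(-C\lambda X^{d-2})$ and call the results $f,f_t,\Phi_t$. The terms are then bounded by $e^{-ct^\alpha}$, and all partial sums by $1$.

Let $u=-\log|f|\ge0$, and let $k_j$ be the zeros of $f$ in the upper half-plane. The Poisson–Jensen inequality in the half-disc of radius $10H$, evaluated at $x_0+iH$, gives
$$\int_{|x-x_0|\le3H}u\,dx+\sum_{|k_j-x_0|\le3H}\operatorname{Im}k_j\le CA.\tag{2}$$

As in [So], we use a consequence of Hermite's interpolation formula. If $g$ is holomorphic inside a closed square $Q$, is smooth up to the boundary, and has $n$ zeros in $Q$, then
$$\max_Q|g|\le\frac{(\operatorname{diam}Q)^n}{n!}\max_Q|g^{(n)}|.\tag{3}$$
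Put $\ell(k)=1$ for odd $d$, and $\ell(k)=\min(1,|k|)$ for even $d$.

**Proposition 4.** At most $\Psi(CA)$ zeros satisfy $|k_j-x_0|\le2H$ and $\ell(k_j)=1$.

*Proof.* Let $\beta=\alpha/(1-\alpha)$. Cauchy's estimates for the $f_t$ give
$$|f^{(n)}(k)|\le n!\,\big(Cn^{1/\beta}+C/\ell(k)\big)^n.$$
Let $Q=I\times[0,y]$ be a square with $y\le c_0\min_Q\ell$, containing $n_Q$ zeros. For small $c_0$, (3) gives
$$\int_Iu\ge y\min\big(n_Q,\lfloor c_0y^{-\beta}\rfloor\big).\tag{4}$$

If $\alpha>\frac12$, take $y=cA^{-1/(\beta-1)}$ with $c$ small. By (2), the minimum in (4) must be $n_Q$. Sum over the squares, and use (2) for the zeros above height $y$. This gives at most $CA/y=CA^\gamma$ zeros.

Let $\alpha=\frac12$. We claim that for each $\eta\in(0,1)$ there is $\delta=e^{-C_\eta\sqrt A}$ such that
$$a(r):=\int_{x-r}^{x+r}u\le\eta\qquad(r\le\delta,\ |x-x_0|\le2H+1).\tag{5}$$
The argument is a version of the propagation of smallness in [BFV]. Suppose $a=a(r)\ge\eta$ and $r\le r_0(\eta)$, and put $\sigma=\sqrt a/r$. Constants in this argument may depend on $\eta$.

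One of the intervals $x\pm[r,2r]$ has distance at least $r$ from $0$. Let $s$ lie in it. The function $g=\sum_{t\le\sigma^2}f_t$ is holomorphic and bounded by $1$ on the disc $|k-s|\le c/\sigma$. It differs from $f$ by at most $Ce^{-c\sigma}$ in the closed upper half-plane. Poisson's inequality in the half-disc of radius $5r$ about $x$ gives
$$u(k)\ge ca\operatorname{Im}k/r^2\ge c\sigma$$
on the top quarter of the circle $|k-s|=c/\sigma$. Subharmonicity of $\log|g|$ now yields $u(s)\ge c\sigma$, because $\sigma$ is large. Hence $a(2r)\ge a(r)+c\sqrt{a(r)}$.

So $\sqrt a$ gains a fixed amount at each doubling of $r$, until $r$ reaches $r_0$. Comparison with (2) proves (5).

Take $\eta<c_0/2$. For $y\le\delta$ the minimum in (4) is again $n_Q$, and we obtain
$$\#\{j:|k_j-x_0|\le2H,\ \ell(k_j)\ge Cy\}\le CA/y\qquad(y\le\delta).\tag{6}$$
The choice $y=\delta$ finishes the proof. ∎

### 2.3. The threshold in even dimensions

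**Proposition 5.** Let $d$ be even, $\alpha=\frac12$ and $x_0=0$. Then at most $e^{C\sqrt A}$ zeros satisfy $|k_j|<1$.

*Proof.* Write $k=e^\zeta$ with $x=\operatorname{Re}\zeta\le-1$ and $0\le\operatorname{Im}\zeta\le\pi$. Summing the Taylor series of the $\Phi_t$ gives a formal expansion $\sum_je^{j\zeta}P_j(\zeta)$, with polynomials $P_j$ of degree at most $j/2$. The remainders $R_n=f(e^\zeta)-\sum_{j<n}e^{j\zeta}P_j$ satisfy
$$|R_n^{(l)}(\zeta)|\le l!\,C^{l+1}\big(C(n+|x|)e^x\big)^n\qquad(n\ge0,\ 0\le l\le ce^{-x}).\tag{7}$$

To see this, put $q=C(\sqrt t+|x|)e^x$. The function $\tau\mapsto\Phi_t(\tau k,\tau^2k^2\zeta)$ is bounded by $e^{-c\sqrt t}$ for $|\tau|\le2/q$. So the remainder for $f_t$ is at most $Ce^{-c\sqrt t}q^n$: sum the tail if $q\le1$, and bound $f_t$ and the first $n$ terms if $q\ge1$. This holds on the disc about $\zeta$ of radius $c/\max(1,\sqrt te^x)$. Apply Cauchy's estimate, use $\max(1,\sqrt te^x)^l\le e^{c\sqrt t/2}$, and sum over $t$.

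*Step 1: a coefficient that is not too small.* Let $J=\lfloor c_1/\delta\rfloor$, with $c_1$ small and $\eta\le c_1/8$. We may assume that $J$ is large. By (5), $|f(k)|\ge e^{-J/3}$ at some $k\in[\delta/2,\delta]$. At this point $|R_J|\le e^{-J}$ by (7). Hence some $P_p$ with $p<J$ has a coefficient of modulus at least $e^{-J}$.

Put $Q=\sum_{j\le p}e^{j\zeta}P_j$. By (7),
$$|(f(e^\zeta)-Q)^{(l)}|\le l!\,C^le^{(p+1/2)x}\qquad(x\le-J^7,\ l\le J^4).\tag{8}$$

*Step 2: the region $x\le-J^7$.* Discard all $x$ within $10J$ of the real part of a zero of some nonzero $P_j$ with $j\le p$. At most $J^2+1$ intervals remain, and on them $|P_j'/P_j|\le1/20$. On each, the logarithm of the modulus of the ratio of two nonzero terms of $Q$ is monotone in $x$, with slope at least $\frac12$ in modulus. It varies by at most $1$ in the vertical direction. So, outside $J^5$ unit intervals in all, one term of $Q$ exceeds $2J$ times each other term. Call the remaining $x$ *good*.

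At a good $x$, each zero $\zeta_i$ of $P_p$ satisfies $1+|\zeta_i|\le C|x||\zeta-\zeta_i|$. Hence $|P_p|\ge e^{-J}(C|x|)^{-J}$, and
$$|Q|\ge\tfrac12|e^{p\zeta}P_p|\ge e^{(p+1/4)x}.\tag{9}$$
By (8), $f$ has no zeros there.

Now consider an exceptional unit interval with centre $x$. The function $Q$ is annihilated by a product of at most $J^2$ operators $\partial-j_i$ with $0\le j_i<J$. The vector $Y$ with $Y_1=Q$ and $Y_{i+1}=(\partial-j_i)Y_i$ therefore satisfies $|Y'|\le J|Y|$ in the maximum norm. There is a good point within $2J^5$ of $x$, so
$$M:=|Y(x)|\ge e^{(p+1/4)x-CJ^6}.$$
Thus, over this interval, the right side of (8) is at most $l!\,C^le^{-J^6}M$.

Divide the rectangle over the interval into squares of small fixed side. On each, $\max|Q|\ge e^{-J^3}M$, because Cauchy's estimates give $|Y|\le(CJ^2)^{J^2}\max|Q|$ at the centre. Also $|Q^{(l)}|\le l!\,e^{CJ}M$. By (3), each square contains fewer than $2J^3$ zeros of $f(e^\zeta)$. So there are at most $CJ^8$ zeros with $x\le-J^7$.

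*Step 3: the intermediate region.* Let $e^{x_1}=cJ^{-20}$. The function
$$g(\zeta)=\sum_{t\le J^{40}}\Phi_t(e^\zeta,\zeta e^{2\zeta})$$
is holomorphic and bounded by $1$ on the whole half-disc $\{x<x_1,\ |\zeta-x_1|<10J^7\}$. In the strip $0\le\operatorname{Im}\zeta\le\pi$ it differs from $f(e^\zeta)$ by at most $Ce^{-cJ^{20}}$. By (9), $|g|\ge e^{-3J^8}$ at a good point of $[-2J^7,-J^7]$.

Seen from that point, a square of fixed side in the part $-J^7\le x\le x_1-1$ of the strip has harmonic measure at least $cJ^{-7}$. So the maxima of $|g|$ and $|f|$ on it are at least $e^{-CJ^{15}}$. By (3), and (7) with $n=0$, it contains at most $CJ^{15}$ zeros. This region therefore contributes at most $CJ^{22}$ zeros.

By (6), at most $CAJ^{20}$ zeros have $|k_j|\ge e^{x_1-1}$. Since $J\le e^{C\sqrt A}$, the proof is complete. ∎

**Proof of the upper bounds in Theorems 1 and 2.** By Lemma 3(b), the eigenvalues with $\sqrt\lambda+|k|\asymp X$ are covered by $O(X^2/\lambda)$ windows. Each contributes at most $\Psi(C\lambda^2X^{d-3})$ by Proposition 4. Theorem 1 needs only $X\asymp\sqrt\lambda$. For Theorem 2, sum over dyadic $X\in[\sqrt\lambda,C\lambda]$, noting that $\gamma>1$, and add Proposition 5 when $d$ is even. ∎

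## 3. Interpolation by Laplace transforms

From now on $L$ is large, and
$$z=k-1,\qquad\omega(t)=(t/L)^\alpha,\qquad\hat a(z)=\int_0^\infty a(t)e^{izt}dt .$$
We shall construct potentials with $|V(x)|\le Se^{-\omega(|x|)}$, where $S\ge3$, that have many eigenvalues $k^2$ with $|z|\le\frac12$. The potential $L^2V(Lx)$ then satisfies (1) with $\lambda=SL^2$, and its eigenvalues $L^2k^2$ are counted by $N^\circ(\lambda)$.

For a rational function $f$ with $f(\infty)=1$, write $f[\xi,z]=(f(\xi)-f(z))/(\xi-z)$. Then
$$\frac1{\xi-z}=\frac{f[\xi,z]}{f(\xi)}+\frac{f(z)}{f(\xi)(\xi-z)}.\tag{10}$$
If a contour $\Gamma$ in the open lower half-plane encloses all poles of $f$ but not $\xi$, then for $\operatorname{Im}z>0$
$$f[\xi,z]=\hat a(z),\qquad a(t)=\frac1{2\pi}\oint_\Gamma\frac{f(\zeta)e^{-i\zeta t}}{\xi-\zeta}\,d\zeta.\tag{11}$$

**Lemma 6.** Let $1/L\le\rho\le1$ and $m\ge1$. There is a finite set $Z\subset i(0,\rho/8]$ with $\#Z\ge\Psi(cm\rho L)-Cm$ and the following property. Every $\phi$ holomorphic and bounded by $1$ on $|z|\le\rho$ agrees on $Z$ with some $\hat a$ satisfying $|a(t)|\le e^{Cm-2\omega(t)}$.

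*Proof.* Put
$$A=m\rho,\qquad b=100\sqrt{A/L},\qquad y_j=bj^{-1/(2\alpha)},\qquad n(r)=(b/r)^{2\alpha}.$$
Let $j_0=\lceil n(\rho/8)\rceil\le Cm$. Let $j_1$ be the largest integer with $\sum_{j\le j_1}y_j\le A$. Then $j_1\ge\Psi(cAL)-C$. If $j_1\le j_0$, take $Z=\emptyset$. Otherwise let $Z$ be the zero set of
$$f(z)=\prod_{j_0<j\le j_1}\frac{z-iy_j/2}{z+iy_j}.$$
For $|z|\ge\rho/4$ we have $|\log|f||\le Cm$.

For $y_{j_1}\le r\le\rho/4$ put $v(r)=n(r)r^2/(50A)$. Since $rn(r)\le j_1y_{j_1}\le A$, we have $v(r)\le r/50$. Let $\Gamma$ consist of the two curves $|\zeta|=r$, $\operatorname{Im}\zeta=-v(r)$, the segment joining their inner ends, and the lower arc of $|\zeta|=\rho/4$ joining their outer ends. It encloses the poles of $f$.

On the two curves, with $s_j=y_j/r$,
$$|f|^2\le\prod_j\frac{1+s_j^2/4}{1+s_j^2}\,e^{5s_jv(r)/r}.$$
At least $n(r)-j_0-1$ of the fractions are at most $5/8$, and the exponentials contribute at most $e^{n(r)/10}$. So $\log|f|\le Cm-n(r)/50$.

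The same bound holds on the segment with $r=y_{j_1}$, since there every factor of $|f|^2$ is below $2/3$. It holds on the arc with $r=\rho/4$, since $n(\rho/4)\le Cm$. Using $1+s\ge s^\alpha$, we get on all of $\Gamma$
$$\log|f(\zeta)e^{-i\zeta t}|\le Cm-\frac{n(r)}{50}\Big(1+\frac{tr^2}A\Big)\le Cm-\frac1{50}\Big(\frac{b^2t}A\Big)^\alpha\le Cm-2\omega(t).$$
Insert (10) into Cauchy's formula for $\phi$ on $|\xi|=\rho$. The second term vanishes on $Z$, and (11) represents the first. ∎

## 4. The lower bound for $d=1$

**An amplifier.** Let $V_0=i\kappa e^{-|x|/L}$, with a small fixed $\kappa>0$. For $x\ge0$ and $|k\mp1|\le\frac14$, the equation $-y''+V_0y=k^2y$ has the solution
$$\phi(x,k)=\exp\Big(ikx-L\sum_{n\ge1}\frac{\psi_n}ne^{-nx/L}\Big),\qquad(2ik-n/L)\psi_n=i\kappa\delta_{n1}-\sum_{0<p<n}\psi_p\psi_{n-p}.$$
Comparison with the Catalan recursion gives $|\psi_n|\le(4\kappa)^n$. Also $\psi_1=\kappa/(2k)+O(1/L)$. Hence $|\phi(0,k)/\phi(0,-k)|\le e^{-\kappa L/2}$ for $|z|\le\frac14$.

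Let $X=5L\log L$ and $\rho=c/\log L$, with $c$ small. The solution $y=\phi(\cdot,k)-\frac{\phi(0,k)}{\phi(0,-k)}\phi(\cdot,-k)$ vanishes at $0$, and
$$\frac{y'}y(X)=\frac{\phi'}\phi(X,k)+e(z),\qquad|e(z)|\le Ce^{-\kappa L/4}\quad(|z|\le\rho),$$
with $e$ holomorphic. Apply Lemma 6 with $m=cL$. We get $e=\hat a$ on a set $Z$ of at least $\Psi(cL^2/\log L)$ points, with $|a(t)|\le e^{-\kappa L/8-2\omega(t)}$.

**Changing the tail.** We use Simon's equation [Si]:
$$(\partial_x-\partial_t)\mathcal A(x,t)=\int_0^t\mathcal A(x,s)\mathcal A(x,t-s)\,ds\qquad(x,t\ge0).$$
Put $\varpi(t)=(1+t)^{-3}e^{-\omega(t)}$ and $\|\mathcal A\|=\sup|\mathcal A(x,t)|/\varpi(x+t)$. The integral of the right side along any part of the line $x+t=T$ is at most
$$\|\mathcal A\|^2\iint_{p,q\le T\le p+q}\varpi(p)\varpi(q)\,dp\,dq\le8\|\mathcal A\|^2\varpi(T).$$
By contraction, we may prescribe either small data $\mathcal A(x,0)$ or small data $\mathcal A(0,t)$. The solution has at most twice the norm of the data.

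For $\operatorname{Im}k>0$, the function $\mathfrak m(x)=ik-\int_0^\infty\mathcal A(x,t)e^{2ikt}dt$ satisfies $\mathfrak m'+\mathfrak m^2=\mathcal A(x,0)-k^2$. It is therefore the logarithmic derivative of the decaying solution for the potential $\mathcal A(x,0)$.

First solve with $\mathcal A_0(x,0)=V_0(X+x)$, which has norm $O(L^{-2})$. Then solve with $\mathcal A(0,t)=\mathcal A_0(0,t)-2a(2t)e^{-2it}$. This adds $\hat a(z)$ to $\mathfrak m(0)$.

Let $V$ be even, equal to $V_0$ on $[0,X]$ and to $\mathcal A(x-X,0)$ for $x>X$. Since $e^{\omega(X)}=L^{o(1)}$, we have $|V|\le e^{-\omega(|x|)}$. For $z\in Z$ the logarithmic derivatives match at $X$, which gives an odd eigenfunction. Hence $N^\circ(\lambda)\ge\Psi(c\lambda/\log\lambda)$. ∎

## 5. Interpolation with poles

From now on $d\ge2$. Fix $\varepsilon\le\frac14$ with $1/\varepsilon\in\mathbb N$, and put
$$h=L^{-\varepsilon},\quad\varrho=L^{-2d-2},\quad s=\tfrac{d-1}2,\quad W(t)=(1+t)^{3s}e^{\omega(t)},\quad\|a\|=\int_0^\infty|a|W .$$
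**Exponents $C$ in expressions $L^C$ depend only on $d,\alpha,\varepsilon$.**

**Proposition 7.** For large $L$ there exist:

- a finite set $Z\subset i(0,h^2)$ with $\#Z\ge\Psi(L^{d+1-3\varepsilon})$;
- at most $CL^d$ points $\mu_1,\mu_2,\dots$ with $|\mu_j|\le h^2$ and $\operatorname{Im}\mu_j\ge1/L$, at distance at least $L^{-d-1}$ from each other and from $Z$;
- numbers $0<\tau_j\le\exp(-c/h-chj)$,

such that the norm on $\mathbb C^Z$ given by
$$\|y\|_*=\inf\Big\{\|a\|+\max_j|c_j|:\ y(z)=\hat a(z)+\sum_j\frac{\tau_j^2c_j}{z-\mu_j}\text{ on }Z\Big\}$$
has the following two properties.

(i) $\|\phi\|_*\le L^C\sup|\phi|$ for $\phi$ holomorphic on $|z|\le h/4$.

(ii) $\|\tau_j^2/(z-\xi)\|_*\le L^C$ whenever $|\xi-\mu_j|=\varrho$.

*Proof.* Let $I=d/\varepsilon-1$, $m_i=\lceil L^{(i+1)\varepsilon}\rceil$ and $\rho_i=4^{-i}h^2/2$. For $1\le i\le I$ put
$$f_i(z)=\prod_\mu\frac z{z-\mu},$$
where $\mu$ runs over the roots of $\mu^{m_i}=\rho_i^{m_i}$ with $|\operatorname{Im}\mu|\ge1/L$. The number of omitted roots is $q_i\le C(1+m_i/(L\rho_i))=o(m_{i-1})$. Let $R_\mu$ be the residue of $f_i$ at $\mu$. Comparison with $z^{m_i}/(z^{m_i}-\rho_i^{m_i})$ gives
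$$|f_i|\ge2^{-q_i-1}\ \text{ on }|z|=2\rho_i,\qquad|f_i|\le3^{q_i}2^{1-m_i}\ \text{ on }|z|\le2\rho_{i+1},\qquad|R_\mu|\le2^{q_i}.$$

Let the $\mu_j$ be the poles of $f_1,\dots,f_I$ in the upper half-plane, listed in that order. For a pole $\mu_j$ of $f_i$ put $\tau_j^2=e^{-m_{i-1}/4}|R_{\mu_j}|$. Then $\tau_j\le e^{-m_{i-1}/10}$. This gives the stated bound on $\tau_j$, because $m_{i-1}\ge1/h$ and $j\le2m_i\le Cm_{i-1}/h$.

For $i\ge1$, let $\Lambda_i$ be the supremum of $\|\phi\|_*$ over $\phi$ holomorphic and bounded by $1$ on $|z|\le2\rho_i$. Take $Z$ from Lemma 6 with $\rho=2\rho_{I+1}$ and $m=cm_I\asymp L^d$. It has the required size, and $\Lambda_{I+1}\le e^{m_I/2}$ if $c$ is small.

Every pole $\mu$ of $f_i$ satisfies $\|R_\mu/(z-\mu)\|_*\le e^{m_{i-1}/4}$. For upper poles this follows from the definition of $\tau_j$. For lower poles, $1/(z-\mu)$ is the transform of $-ie^{-i\mu t}$, whose norm is at most $L^C$. By partial fractions,
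$$\|f_i[\xi,\cdot]\|_*\le L^Ce^{m_{i-1}/4}\tag{12}$$
whenever $\xi$ has distance at least $\varrho$ from the poles. Cauchy's formula on $|\xi|=2\rho_i$ and (10) now give
$$\Lambda_i\le L^C2^{q_i}e^{m_{i-1}/4}+C6^{q_i}2^{-m_i}\Lambda_{i+1}.$$
Since $e^{1/2}<2$, downward induction yields $\Lambda_i\le e^{m_{i-1}/2}$ for $1\le i\le I+1$.

For (ii), let $\mu_j$ be a pole of $f_i$. The logarithmic derivative of $(z-\mu_j)f_i(z)$ is $O(L^{2d+1})$ on $|z-\mu_j|\le\varrho$, so $|f_i(\xi)|\ge|R_{\mu_j}|$. By (10) and (12),
$$\|\tau_j^2/(z-\xi)\|_*\le L^Ce^{-m_{i-1}/4}\big(e^{m_{i-1}/4}+3^{q_i}2^{-m_i}\Lambda_{i+1}\big)\le L^C.$$

For (i), use $f_0=(z/(z+ih^2))^{m_0}$. We have $|f_0|\asymp1$ on $|z|\ge h/8$, $|f_0|=1$ on $\operatorname{Im}z=-h^2/2$, and $|f_0|\le3^{-m_0}$ on $|z|\le2\rho_1$. Apply (11) on the boundary of $\{|z|\le h/8,\ \operatorname{Im}z\le-h^2/2\}$. It gives $\|f_0[\xi,\cdot]\|_*\le L^C$ for $|\xi|=h/4$. By (10), the constant in (i) is at most $L^C+C3^{-m_0}\Lambda_1\le L^C$. ∎

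Let $\Omega=\{|z|<h\}\setminus\bigcup_j\{|z-\mu_j|\le\varrho/2\}$. For $z\in Z$, define the principal and regular parts of a function $F$ by
$$\mathcal P_jF(z)=\frac1{2\pi i}\oint_{|\xi-\mu_j|=\varrho}\frac{F(\xi)\,d\xi}{z-\xi},\qquad\mathcal RF=F-\sum_j\mathcal P_jF.$$

**Lemma 8.** If $\phi$ is holomorphic on $\Omega$, $|\phi|\le1$ and $t\ge0$, then $\|\mathcal R(e^{izt}\phi)\|_*\le L^CW(t)$.

*Proof.* By Cauchy's formula, $\phi$ is the sum of a function $\phi_0$ holomorphic on $|z|<h$ and of integrals of $1/(z-\xi)$ over the circles $|\xi-\mu_j|=3\varrho/4$. Both $\sup|\phi_0|$ and the total mass of these integrals are at most $L^C$. For such $\xi$,
$$\mathcal R\frac{e^{izt}}{z-\xi}=\frac{e^{izt}-e^{i\xi t}}{z-\xi}=i\int_0^te^{i\xi(t-u)}e^{izu}du,$$
which has norm at most $W(t)/\operatorname{Im}\xi\le2LW(t)$.

To treat $\phi_0$, fix $\alpha'\in(\alpha,1)$. Take a cutoff $\chi$ of Gevrey order $1/\alpha'$, equal to $1$ on $[-\frac13,\frac13]$ and supported in $[-\frac12,\frac12]$. For real $z$,
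$$\chi(z/h)\phi_0(z)=\int_{\mathbb R}b(u)e^{izu}du,\qquad|b(u)|\le L^Ce^{-c|hu|^{\alpha'}}.$$
Put $a(u)=b(u-t)$ for $u\ge0$. Since $W$ is increasing and submultiplicative, $\|a\|\le L^CW(t)$.

The function $e^{izt}\phi_0-\hat a$ is holomorphic and bounded by $L^C$ in the upper half of the disc $|z|<h/3$. On the diameter it equals $\int_{-\infty}^0b(u-t)e^{izu}du$. This formula continues it to the lower half with the same bound. Now apply (i). ∎

## 6. Two special scatterers

Write $\langle u,v\rangle=\int uv$, and let $G(x)=G(x;k)$ be the convolution kernel of $R_0(k)$. For a bounded, compactly supported potential $U$, let $T=U(1+R_0U)^{-1}$. This operator is symmetric for $\langle\cdot,\cdot\rangle$.

### 6.1. A controllability lemma

For radial $U$ supported in $1\le r\le2$, the equation in the channel of angular momentum $\ell$ is
$$-y''+\frac{\nu_\ell^2-1/4}{r^2}y+Uy=Ey,\qquad\nu_\ell=\ell+\frac d2-1 .$$
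Call the channel *resonant* at $E_0$ if its regular solution is outgoing for $r\ge2$. At $E_0=0$, for $\ell\ge1$, outgoing means proportional to $r^{1/2-\nu_\ell}$.

Take free solutions $p,q$, holomorphic in $E$ near $E_0$, with $p'q-pq'=1$. Variation of constants, $y=c_1p+c_2q$, gives
$$c'=U\begin{pmatrix}pq&q^2\\-p^2&-pq\end{pmatrix}c .$$
Choose finitely many channels, including $\ell=0$, and consider each modulo some power of $E-E_0$. This gives a finite system $c'=U(r)X(r)c$, with $X$ real-analytic on $(0,\infty)$ and $X(r)^2=0$.

Let $\mathbf G$ be the smallest algebraic group containing all $1+tX(r)$, for $t\in\mathbb C$ and $r>0$. Its Lie algebra contains the span of the $X(r)$. So the transfer matrix $g_U$ from $r=1$ to $r=2$ lies in $\mathbf G$.

**Lemma 9.** Suppose that, in every other channel, the square of the regular or of the outgoing free solution at $E_0$ is not in the span of the entries of $X$. Then for every $g\in\mathbf G$ there is $U\in L^\infty(1,2)$ such that $g_U=g$, the map $U\mapsto g_U\in\mathbf G$ is a submersion at $U$, and no other channel is resonant at $E_0$.

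*Proof.* We adapt a standard argument on algebraic groups [Bo, §2.2]. For $r_1<\dots<r_m$ in an open interval, let $Y$ be the Zariski closure of the set of products
$$(1+t_mX(r_m))\cdots(1+t_1X(r_1)),\qquad t_i\in\mathbb C.$$
It is irreducible and contains $1$. Choose the points to maximize $\dim Y$. Then $(1+tX(r))Y\subset Y$ for $r>r_m$ in the interval, and by analyticity for all $r$. Hence $Y=\mathbf G$. So a dense Zariski open subset of $\mathbf G$ consists of values of the product map at points where it is a submersion.

Do this in $(1,\frac32)$ and in $(\frac32,2)$. The product of two dense Zariski open subsets is all of $\mathbf G$. So $g$ is attained, at a submersion point, by a combination of delta potentials. Replace the delta functions by narrow bumps. The resulting holomorphic maps of the $t_i$ converge locally uniformly. Thus $g$ is attained at a submersion point $U$ that is bounded and vanishes near $r=1$ and $r=2$.

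Near this $U$ only finitely many channels can be resonant, since the cutoff free resolvent in channel $\ell$ tends to $0$ as $\ell\to\infty$. Suppose one of the other channels is resonant at $U$, with regular solution $y$. The differential of the Wronskian of its regular and outgoing solutions is a nonzero multiple of $\delta U\mapsto\int y^2\delta U$.

If this differential vanished on the kernel of $dg_U$, then $y^2$ would be a combination of the entries of $g(r)^{-1}X(r)g(r)$, where $g(r)$ is the transfer matrix from $1$ to $r$. Near $r=1$ or near $r=2$ this contradicts the hypothesis. So none of these finitely many holomorphic Wronskians vanishes identically near $U$ on the manifold $\{g_U=g\}$. Choose a nearby point where none vanishes. ∎

### 6.2. The central scatterer

Let $\mathfrak j(x;k)$ be the regular radial solution of $(\Delta+k^2)\mathfrak j=0$ with $\mathfrak j(0)=1$.

**Lemma 10.** For every $n$ there is a bounded radial potential, supported in $|x|\le2$, with the following properties for $k$ near $1$. Its $T$-operator is holomorphic on the sum of the channels $\ell\ge1$. It has a regular radial solution equal to $G+F_0(z)\mathfrak j$ for $|x|\ge2$, where $F_0$ is holomorphic and $F_0(z)=O(z^n)$.

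*Proof.* Take $E_0=1$ and the channel $\ell=0$ modulo $z^n$. Let $p,q$ be multiples of $\sqrt rH^{(1,2)}_{\nu_0}(kr)$. As $r\to\infty$, the $j$th derivatives in $k$ of $p^2$ and $q^2$ at $k=1$ are asymptotic to nonzero multiples of $r^je^{\pm2ir}$. The derivatives of $pq$ have finite limits. So the former, for $j<n$, are linearly independent modulo the latter.

It follows that the span of the $X(r)$ contains all off-diagonal matrices, and $\mathbf G=SL_2(\mathbb C[z]/z^n)$. Some element of this group takes the regular free solution to the outgoing one.

As $r\to0$, the entries of $X$ are $O(r^{1-2\nu_0}\log^2r)$. The square of an outgoing solution with $\ell\ge1$ has the larger order $r^{1-2\nu_\ell}$. So Lemma 9 applies. ∎

### 6.3. An almost invisible resonator

For solutions $v$ of $(\Delta+k^2)v=0$ in $\mathbb B_3$, write $\|v\|=\sup|v|$. From now on $\|T\|$ means the norm of the bilinear form $\langle v',Tv\rangle$ *on such solutions*. The next lemma is related in spirit to the approximate quantum cloaks of [GKLU].

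**Lemma 11.** There is $C=C(d)$ such that for every $n\ge2$ there is $n_*\ge2$ with the following property. Let $h$ be small, $|\mu|\le h/2$, and $w\in\mathbb C^{n_*}$ with $|w|\le h^C$. There is a potential, affine in $w$, supported in $|x|\le2h$ and of size $O(h^{-2})$, whose $T$-operator for $|z|\le h$ is
$$T=T^\flat+B^\top(z-\mu-A)^{-1}B .$$
Here $T^\flat$ is symmetric, $A$ is a symmetric $n_*\times n_*$ matrix, and $B$ takes values in $\mathbb C^{n_*}$. All three are holomorphic in $(z,w)$, and
$$\|T^\flat\|+|A|=O(h^{-C}|w|+h^n),\qquad|Bv-v(0)w|=O(h^{1/2}|w|+h^n)\|v\|.$$
The implied constants depend on $n$ and $d$.

*Proof. Step 1: a radial potential.* Take $E_0=0$, the channels $\ell\le n$ modulo $E^n$, and the channel $\ell=3n$ modulo $E^2$. In each let $p$ be the regular solution.

The entries of $X$ for $\ell\le n$ are combinations of functions $r^b\log^jr$ with $1-2\nu_n\le b\le2\nu_n+2n-1$. In channel $3n$, with $\nu=\nu_{3n}$, take modulo $E^2$
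$$p=r^{1/2+\nu}\Big(1-\frac{Er^2}{4(1+\nu)}\Big),\qquad q=\frac{r^{1/2-\nu}}{2\nu}\Big(1-\frac{Er^2}{4(1-\nu)}\Big).$$
The four powers $r^{1\pm2\nu}$, $r^{3\pm2\nu}$ in $p^2,q^2$ occur nowhere else in $X$. Hence $\mathbf G\supset\{1\}\times SL_2(\mathbb C[E]/E^2)$. The hypothesis of Lemma 9 holds: use $r^{1+2\nu_\ell}$ for $\ell=3n-1$, and $r^{1-2\nu_\ell}$ for every other remaining $\ell$.

By Lemma 9 and the implicit function theorem, there is a holomorphic family $U_\sigma$, for $\sigma$ near $0$, such that:

- for $\ell\le n$ the transfer matrix is $1+O(E^n)$;
- for $\ell=3n$ the regular solution is $y=q+(E-\sigma)p+O(E^2)$ when $r\ge2$;
- no other channel is resonant at zero energy.

*Step 2: its resolvent.* Put $E=h^2k^2$ and $\sigma=h^2\sigma'$. In channel $3n$ the normalized outgoing solution $y_{\rm out}$ is $q+O(h^4)$ at $r=2$, together with its derivative. Its Wronskian with $y$ is therefore $\mathcal J=h^2(k^2-\sigma'+O(h^2))$ for $|z|\le\frac12$.

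By Rouché's theorem we can choose $\sigma'$ so that $\mathcal J$ vanishes at $z=\mu$. Fix this $U=U_\sigma$. For $|z|\le h$ we then have $\mathcal J=h^2(z-\mu)(2+O(h))$. On $[1,2]$ we can write $y_{\rm out}=b_1y+O(\mathcal J)$, with a holomorphic scalar $b_1=1+O(h^4)$. The Green kernel in this channel is $y(r_<)y_{\rm out}(r_>)/\mathcal J$.

The Green kernels for $\ell\le n$ are $O(\log(1/h))$ on $[1,2]^2$. On the remaining channels the cutoff resolvent is bounded, by nonresonance. So on the shell $1\le|x|\le2$ the resolvent of $-\Delta+U$ is
$$R^\flat+\frac1{z-\mu}\sum_Y\psi_Y\otimes\psi_Y,\qquad R^\flat=O(\log(1/h)),\qquad h\psi_Y=\psi_Y^0+O(h).$$
Here $R^\flat$ and $\psi_Y$ are holomorphic in $z$, and $Y$ runs over a real orthonormal basis of the spherical harmonics of degree $3n$. Let $n_*$ be the size of this basis. Each $\psi_Y^0$ is $Y$ times a fixed nonzero radial function, and solves the zero-energy equation for $U_0$.

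Put $v_h(x)=v(hx)$, with $\|v\|\le1$. By Taylor's formula, its component in the channels $\ge\ell$ is $O(h^\ell)$. In a channel $\ell\le n$, the matrix element $\langle p,Tp\rangle$ is $-c_2(2)=O(h^{2n})$ divided by a Wronskian $1+o(1)$. Therefore
$$\langle v_h',(U-UR^\flat U)v_h\rangle=O(h^n),\qquad\langle\psi_Y,Uv_h\rangle=O(h^n),\tag{13}$$
$$v_h-R^\flat Uv_h=v(0)\phi^0+O(h\log(1/h)).\tag{14}$$
Here $\phi^0$ is the radial zero-energy solution for $U_0$ that equals $1$ near the origin.

*Step 3: coupling.* The functions $\psi_Y^0\phi^0$ are linearly independent on the shell. Choose bounded $S_Y$ on the shell with $\langle S_Y,\psi^0_{Y'}\phi^0\rangle=\delta_{YY'}$, and put
$$S=-ih^{2-d/2}\sum_Yw_YS_Y,\qquad V=U+S .$$
Our potential is $h^{-2}V(x/h)$. Let $\tilde R=(1+R^\flat S)^{-1}R^\flat$ and $\tilde\psi_Y=(1+R^\flat S)^{-1}\psi_Y$. The Woodbury formula gives the asserted form of $T$, with
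$$\langle v',T^\flat v\rangle=h^{d-2}\langle v_h',(V-V\tilde RV)v_h\rangle,$$
$$A_{YY'}=-\langle\psi_Y,S\tilde\psi_{Y'}\rangle,\qquad(Bv)_Y=ih^{d/2-1}\langle\tilde\psi_Y,Vv_h\rangle .$$
Expand in $S$. The terms of order zero are bounded by (13). The linear term of $(Bv)_Y$ is $ih^{d/2-1}\langle\psi_Y,S(v_h-R^\flat Uv_h)\rangle$. By (14) it equals $v(0)w_Y+O(h^{1/2}|w|)$. The higher terms of $B$ are $O(h^{-C'}|w|^2)$, with $C'$ depending only on $d$. Likewise $A$ and the nonconstant terms of $T^\flat$ are $O(h^{-C'}|w|)$. Take $C=C'+1$. ∎

## 7. The lower bound for $d\ge2$

Let $\theta=L^{-C_1}$, with $C_1$ large compared with all exponents $C$ below. Then fix $n$ with $h^n\le\theta^2$, and finally let $L\to\infty$. Constant factors may depend on $n$. The exponents in $L^C$ do not.

### 7.1. The potential

The potential depends on a function $a$ with $\|a\|\le2\theta^{1/2}$ and on vectors $w_j\in\mathbb C^{n_*}$ with $|w_j|\le\theta$. It is a sum of scatterers centred at distinct points $x_i\in10\mathbb Z^d$.

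**The centre.** At $x_0=0$ put the potential of Lemma 10. Let $T_0$ be its $T$-operator on the channels $\ell\ge1$, extended by zero on radial functions.

**Resonators.** For each $\mu_j$ of Proposition 7, place the potential of Lemma 11 with parameters $\mu_j,w_j$. Put it at a lattice point off the first coordinate axis, with $|x_j|\le Cj^{1/d}\le CL$.

**Distant scatterers.** For $t=1,2,\dots$ consider, on $|y|\le2$, the $n$ functions
$$\partial_k^l\big[t^{2s}e^{-20ikt}G(10te_1+y;k)^2\big]_{k=1},\qquad0\le l<n .$$
They are linearly independent for each $t$, by analyticity in $r=|x|$ and the asymptotics $\partial_k^lG^2\sim c(2ir)^lr^{-2s}e^{2ir}$. As $t\to\infty$ they converge to the derivatives of a nonzero multiple of $k^{d-3}e^{2iky_1}$, which are also independent. So they have uniformly bounded dual systems.

Hence, for $u\in I_t=[20(t-1),20t]$, there are potentials $U_{t,u}=O(t^{2s})$, continuous in $u$ and supported in $|x-10te_1|\le2$, with
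$$\langle G,U_{t,u}G\rangle=e^{izu}+e^{20izt}O(z^n).$$
At $10te_1$ place the potential $U_t=\int_{I_t}a(u)U_{t,u}\,du$.

The total potential satisfies
$$|V(x)|\le CL^{2\varepsilon}e^{-\omega(|x|)}.\tag{15}$$

### 7.2. Reduction to a scalar equation

Let $T_i$ be the $T$-operator of the scatterer at $x_i$, with its norm taken on the ball of radius $3$ about $x_i$. Put
$$\kappa_i=(1+|x_i|)^se^{\omega(2|x_i|)}\sup_\Omega\|T_i\|.$$
Then $\kappa_0\le C$. The sum of the $\kappa_i$ over the resonators is at most $L^C\theta$, by Lemma 11. Their sum over the distant scatterers is at most $C\|a\|$.

Define the fields incident on the scatterers by the Foldy–Lax equations
$$v_i=\mathbf 1_{i\ne0}\,G-\sum_{l\ne i}R_0T_lv_l\quad\text{on }|x-x_i|\le3 .$$
Iteration gives a sum over paths that start at $0$ and have distinct consecutive vertices. For $x$ and $x'$ in the balls about $x_i\ne x_l$, and $|z|\le\frac12$,
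$$|e^{-ik|x_i-x_l|}G(x-x')|\le C|x_i-x_l|^{-s}.\tag{16}$$
Visits to the centre are never consecutive, and the other $\kappa_i$ have small sum. So the series converges for $z\in\Omega$ with $\operatorname{Im}z\ge0$. Put
$$F(z)=F_0(z)-v_0(0).$$

*If $F(z)=0$ and $\operatorname{Im}z>0$, then $k^2$ is an eigenvalue.* Indeed, $u=G-\sum_iR_0T_iv_i$ solves $(-\Delta+V-k^2)u=0$ for $|x|>2$. It is square integrable there, because $\sum\|T_iv_i\|_{L^2}<\infty$. In $|x|<3$ its nonradial part also solves the equation. Its radial part there is $G+v_0(0)\mathfrak j=G+F_0\mathfrak j\ne0$. Replacing this part by the regular solution of Lemma 10 gives an eigenfunction.

### 7.3. The regular part of $F$

A closed path $\pi=(0,i_1,\dots,i_m,0)$ of Euclidean length $|\pi|$ contributes $e^{iz|\pi|}\phi_\pi(z)$ to $F$, with $\phi_\pi$ holomorphic on $\Omega$. We claim that
$$W(|\pi|)\sup_\Omega|\phi_\pi|\le C^m\kappa_{i_1}\cdots\kappa_{i_m}.\tag{17}$$
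Let $x_*$ be a vertex farthest from $0$. Since $|\pi|\le2\sum_l|x_{i_l}|$,
$$W(|\pi|)\le C^m(1+|x_*|)^{3s}\prod_le^{\omega(2|x_{i_l}|)}.$$
For each of the two neighbours $x'$ of $x_*$ in the path,
$$|x_*-x'|^{-s}\le C(1+|x'|)^s(1+|x_*|)^{-s}.$$
Together with (16), these bounds prove (17).

A path with $m\ge2$ makes at least two visits to noncentral scatterers. So the sum of (17) over such paths is at most $C(\sum_{i\ne0}\kappa_i)^2\le L^C\theta$. The paths with $m=1$ through a resonator also contribute at most $L^C\theta$.

The paths with $m=1$ through distant scatterers give $\hat a(z)+\sum_te^{20izt}\phi_t(z)$, where
$$\sum_tW(20t)\sup_\Omega|\phi_t|\le C(h^n\|a\|+\|a\|^2)\le C\theta .$$
Finally, $F_0=O(h^n)$. Since $\mathcal R\hat a=\hat a$, Lemma 8 yields
$$\|\mathcal RF-\hat a\|_*\le L^C\theta.\tag{18}$$

### 7.4. The principal parts of $F$

Fix $j$ and work in the disc $|z-\mu_j|\le\varrho$, which lies in the upper half-plane. Let $F^{(j)}$ and $v^{(j)}$ be the values of $F$ and $v_j$ when $T_j$ is replaced by $T_j^\flat$. They are holomorphic in the whole disc. Summing the geometric series over visits to the resonant part of $T_j$ gives, on the boundary circle,
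$$F=F^{(j)}+b^\top M_j^{-1}b,\qquad b=B_jv^{(j)},\qquad M_j=z-\mu_j-\tilde A_j .$$
Here $\tilde A_j$ is $A_j$ plus the sum over paths between two consecutive resonant visits. It is holomorphic, and $|\tilde A_j|\le L^C\theta\ll\varrho$. Reversing paths shows that $\tilde A_j$ is symmetric and that the left factor is $b^\top$.

Let $G_j=G(x_j;1+\mu_j)$, so that $|G_j|\asymp|x_j|^{-s}e^{-|x_j|\operatorname{Im}\mu_j}$. Every path from $0$ to $x_j$ has length at least $|x_j|$. Every indirect one visits a noncentral scatterer on the way. Hence $v^{(j)}=G+O(L^C\theta^{1/2}|G_j|)$ on the ball about $x_j$. Since $\varrho|x_j|\to0$, Lemma 11 gives
$$b=G_j(w_j+o(\theta)),$$
uniformly in $j$, $z$ and the parameters.

Now write $b=M_jq+\beta_j$, with $q$ holomorphic and $\beta_j$ a constant vector. To do this, let $\mathcal S\phi=(\phi-\phi(\mu_j))/(z-\mu_j)$, an operator of norm at most $2/\varrho$ on bounded holomorphic functions in the disc. Solve $q=\mathcal S(b+\tilde A_jq)$ by a Neumann series, and put $\beta_j=(b+\tilde A_jq)(\mu_j)$. Since $M_j$ is symmetric, $b^\top M_j^{-1}b-\beta_j^\top M_j^{-1}\beta_j$ is holomorphic. Thus
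$$\mathcal P_jF=\mathcal P_j(\beta_j^\top M_j^{-1}\beta_j),\qquad\beta_j=G_j(w_j+o(\theta)).\tag{19}$$

### 7.5. The fixed point

Choose a continuous map $y\mapsto(a,(c_j))$ on $\mathbb C^Z$ such that
$$y=\hat a+\sum_j\frac{\tau_j^2c_j}{z-\mu_j}\ \text{ on }Z,\qquad\|a\|+\max_j|c_j|\le2\|y\|_* .$$
To construct it, patch linear right inverses by a partition of unity on the unit sphere, and extend by homogeneity.

Since $n_*\ge2$, there are vectors $e_\pm\in\mathbb C^{n_*}$ with $e_\pm^\top e_\pm=0$ and $2e_+^\top e_-=1$. Put $\tilde\beta_j=\tau_j(e_++c_je_-)$, so that $\tilde\beta_j^\top\tilde\beta_j=\tau_j^2c_j$.

Let $\mathcal K$ be the finite-dimensional compact convex set of all $(y,(w_j))$ with $\|y\|_*\le\theta^{1/2}$ and $|w_j|\le\theta$. Each of its points defines a potential as in §7.1. Put
$$\tilde F=\mathcal RF+\sum_j\mathcal P_j(\tilde\beta_j^\top M_j^{-1}\tilde\beta_j)\in\mathbb C^Z,$$
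and consider the continuous map
$$(y,(w_j))\longmapsto\Big(y-\tilde F,\ \big(w_j-G_j^{-1}(\beta_j-\tilde\beta_j)\big)\Big).\tag{20}$$

On the circle $|z-\mu_j|=\varrho$ we have
$$\tilde\beta_j^\top M_j^{-1}\tilde\beta_j=\frac{\tau_j^2c_j}{z-\mu_j}+O(L^C\theta\tau_j^2).$$
By (18) and Proposition 7(ii), therefore, $\|y-\tilde F\|_*\le L^C\theta\le\theta^{1/2}$. Next,
$$|\tilde\beta_j|/|G_j|\le L^C\exp(Ch^2j-c/h-chj)=o(\theta).$$
So by (19) the other components of (20) are $o(\theta)$. Thus (20) maps $\mathcal K$ into itself, and it has a fixed point by Brouwer's theorem.

At the fixed point, $\tilde F=0$ and $\beta_j=\tilde\beta_j$ for all $j$. By (19), $F=\tilde F=0$ on $Z$. By §7.2, the corresponding potential has the distinct eigenvalues $(1+z)^2$, $z\in Z$, and there are at least $\Psi(L^{d+1-3\varepsilon})$ of them. It also satisfies (15). Rescaling as in §3 gives
$$N^\circ(CL^{2+2\varepsilon})\ge\Psi(L^{d+1-3\varepsilon})$$
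for all large $L$. Since $\varepsilon$ can be arbitrarily small, Theorem 1 follows. ∎
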